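\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\De}{\mathbb{D}}
\newcommand{\hP}{\hat{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SL}{\mathbf{SL}^{\pm}_{4}(\mathbb{R})}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[Projective deformations of Coxeter $3$--orbifolds]{Projective deformations of Coxeter $3$--orbifolds with few right-angled vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real projective structure, Coxeter orbifold, Deformation space, Cauchy's lemma}
\subjclass[2020]{Primary 57M50; Secondary 20F55, 52C25}

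\begin{abstract}
A compact Coxeter $3$--orbifold is a simple polytope with mirrored faces and an order attached to each edge. Let $e_+$ count the edges of order at least $3$, and call a vertex right-angled if its three edges have order $2$. Choi and Lee proved that, for a weakly orderable hyperbolic Coxeter $3$--orbifold, the deformation space of real projective structures is a cell of dimension $e_+-3$ near the hyperbolic point. We prove that the \emph{entire} deformation space is a smooth manifold of this dimension if there are at most seven right-angled vertices, whatever the base polytope. The number seven is optimal: with eight, the space can fail to be a manifold even at the hyperbolic point. We also prove the local theorem of Choi and Lee under a strictly weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A compact \emph{Coxeter $3$--orbifold} $\hP$ has a simple $3$--polytope $P$ as its base space. The faces $F_1,\dots,F_f$ of $P$ are mirrors, and each edge $F_i\cap F_j$ has an \emph{order} $n_{ij}\ge2$, meaning that its local group is dihedral of order $2n_{ij}$. We write $e_+(\hP)$ for the number of edges of order at least $3$. A vertex of $P$ is \emph{right-angled} if its three edges all have order $2$.

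A \emph{real projective structure} on $\hP$ is a geometric structure modeled on the projective sphere $\mathbb S^3$ and the group $\SL$. The isotopy classes of such structures form the \emph{deformation space} $\De(\hP)$. If $\hP$ is hyperbolic, the Klein model singles out the \emph{hyperbolic point} $t\in\De(\hP)$. Throughout the paper $\hP$ is compact and satisfies
\begin{equation}\tag{$*$}\label{eqn:star}
\text{$\hP$ has a real projective structure, but no spherical or Euclidean one.}
\end{equation}
Every hyperbolic $\hP$ satisfies \eqref{eqn:star}.

Vinberg \cite{Vinberg} translated the study of these structures into polynomial equations. Choi \cite{Choi} and Choi, Hodgson and Lee \cite{CHL} studied the solutions with a fixed polytope. Choi and Lee \cite{CL} proved that $t$ has a neighborhood that is a cell of dimension $e_+(\hP)-3$ if $\hP$ is weakly orderable; see also Greene \cite{Greene}. In higher dimensions their theorem concerns truncation polytopes, whose deformation spaces have since been described by Choi, Lee and Marquis \cite{CLM}. We therefore stay in dimension three.

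Away from the hyperbolic point, results have been confined to special classes. For truncation polytopes the deformation space is a union of cells by Marquis \cite{Marquis}. Choi and Park \cite{CP} proved smoothness for orderable polytopes of normal type; the simple orderable polytopes are again truncation polytopes. Seo \cite{Seo} recently showed that the deformation space of an irreducible Coxeter cube is empty or a cell. Ko \cite{Ko} gave a criterion for the space to be a single point, which applies to certain polytopes with $e_+\le3$. Ko also reports work in preparation by Hwang and Lee, which we have not seen, bounding the infinitesimal deformations of hyperbolic Coxeter orbifolds that are not weakly orderable.

Let $\G$ be the dual graph of $P$. Its \emph{nodes} are the indices $1,\dots,f$, and it triangulates the $2$--sphere. Let $\G_2\subset\G$ be the subgraph formed by the edges of order $2$. The orbifold $\hP$ is \emph{weakly orderable} if the nodes can be ordered so that each has at most three later neighbors in $\G_2$. Equivalently, $\G_2$ has no nonempty subgraph in which every node has degree at least $4$.

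\begin{definition}
The \emph{core} of $\G$ is its largest subgraph, possibly empty, in which every node has degree at least $4$. We denote by $r(\hP)$ the number of right-angled vertices of $P$ whose three faces belong to the core.
\end{definition}

Our first two results follow from Theorem \ref{thm:main}, which bounds the Zariski tangent space at every point of $\De(\hP)$ for every $\hP$ satisfying \eqref{eqn:star}.

\begin{theorem}\label{thm:global}
Let $\hP$ be a compact Coxeter $3$--orbifold satisfying \eqref{eqn:star}. Suppose that $P$ has at most seven right-angled vertices or, more generally, that $r(\hP)\le7$. Then the entire space $\De(\hP)$ is a smooth manifold of dimension $e_+(\hP)-3$.
\end{theorem}

There is no restriction on the combinatorial type of $P$, and $\hP$ need not be hyperbolic. A truncation polytope has empty core, and a cube with eight right-angled vertices is Euclidean. So the theorem contains the smoothness statements of \cite{Marquis,CP,Seo} for compact orbifolds satisfying \eqref{eqn:star}, though not their statements about cells.

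\begin{definition}
A nonempty subgraph of $\G_2$ is a \emph{saddle graph} if its edges can be oriented so that, going once around any of its nodes, one passes between incoming and outgoing edges at least four times.
\end{definition}

\begin{theorem}\label{thm:local}
Let $\hP$ be a compact hyperbolic Coxeter $3$--orbifold such that $\G_2$ contains no saddle graph. Then the hyperbolic point has a neighborhood in $\De(\hP)$ that is a cell of dimension $e_+(\hP)-3$.
\end{theorem}

Every node of a saddle graph has degree at least $4$, so this contains \cite[Corollary 1.1]{CL}. Section \ref{subs:lobell} gives infinitely many orbifolds to which Theorem \ref{thm:local} applies and which are not weakly orderable.

For the polytopes considered in \cite[Theorem 1.3]{CL}, the global conclusion is the typical one. (Prismatic circuits are recalled in Section \ref{subs:notation}.)

\begin{corollary}\label{cor:typical}
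Let $P$ be a simple $3$--polytope other than the tetrahedron, with no prismatic $3$--circuit and at most one prismatic $4$--circuit. Among the compact hyperbolic Coxeter orbifolds $\hP$ with base $P$ and edge orders at most $d$, the proportion for which all of $\De(\hP)$ is a smooth manifold of dimension $e_+(\hP)-3$ tends to $1$ as $d\to\infty$.
\end{corollary}

One might hope that in dimension three the hyperbolic point always has a cell as a neighborhood. This is false, and it fails as soon as Theorem \ref{thm:global} allows.

\begin{theorem}\label{thm:sharp}
For all integers $m,m'\ge4$ there is a compact hyperbolic Coxeter $3$--orbifold $\hP_{m,m'}$ with twelve faces, $e_+=6$ and exactly eight right-angled vertices, which has the following properties. The base polytope and the set of edges of order $2$ do not depend on $m$ and $m'$.
\begin{enumerate}
\item If $m\ne m'$, the germ of $\De(\hP_{m,m'})$ at $t$ is homeomorphic to the germ at the origin of
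\[ \R^2\times\{(x,y)\in\R^2 \mid xy(x+y)=0\}. \]
In particular, $\De(\hP_{m,m'})$ is not a topological manifold.
\item If $m=m'$, then $t$ has a neighborhood that is a cell of dimension $4=e_+-2$.
\end{enumerate}
\end{theorem}

Thus seven cannot be replaced by eight in Theorem \ref{thm:global}. Moreover, no condition on $P$ and its edges of order $2$ can be both necessary and sufficient for $\De(\hP)$ to be a manifold near $t$. A Coxeter $4$--orbifold with a singular hyperbolic point appears in \cite[Section 5.3]{CL}, and branching for a closed hyperbolic $3$--manifold was observed in \cite{CLT}. We know of no earlier example among compact Coxeter $3$--orbifolds.

The hypothesis of Theorem \ref{thm:global} implies weak orderability (Section \ref{subs:proofs}), and we do not determine the topology of the manifold. The following questions remain open.

\begin{question}
Is $\De(\hP)$ a manifold for every weakly orderable hyperbolic $\hP$? Is it a cell when $\hP$ is hyperbolic and $r(\hP)\le7$?
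\end{question}

The proof in \cite{CL} uses the symmetry of the Cartan matrix and Weil rigidity, and both are special to the hyperbolic point. We count sign changes instead. This method is due to Cauchy \cite{Cauchy}, and it is a standard tool for convex polyhedra and circle packings; see \cite{Alexandrov,Andreev,Schramm}. The new point is to run two counts at once, on the fundamental polytope and on that of the dual structure. They are coupled along the edges, and their sum can exceed Cauchy's bound only at right-angled vertices.

Section \ref{s:prelim} recalls Vinberg's equations and proves a lemma on sign changes. Section \ref{s:tangent} states and proves the main theorem, and deduces Theorems \ref{thm:global} and \ref{thm:local} and Corollary \ref{cor:typical}. Section \ref{s:examples} contains the examples and the proof of Theorem \ref{thm:sharp}.

\section{Preliminary}\label{s:prelim}

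Section \ref{subs:notation} fixes notation, Section \ref{subs:vinberg} collects the results that we quote, and Section \ref{subs:signs} draws a consequence of convexity. Statement numbers in \cite{CL} refer to the arXiv version.

\subsection{Notation}\label{subs:notation}

We write $i\sim j$ if $F_i$ and $F_j$ share an edge. The neighbors of a node $i$ have a cyclic order, which is the order of the sides of the polygon $F_i$. Let $e$ be the number of edges of $P$, and $e_2$ the number of those of order $2$. Since $P$ is simple, $e=3f-6$.

The number of \emph{sign changes} of a cyclic sequence of real numbers is counted after deleting its zero terms. It is always even.

A cycle of length $k$ in $\G$ is a \emph{prismatic $k$--circuit} if no two of its edges lie in a common triangle of the triangulation. We use Andreev's theorem \cite{Andreev,RHD} in the following form. Suppose that $f\ge6$ and that the edges of $P$ are given angles $\pi/n_{ij}$. Assume that the angle sum is greater than $\pi$ at each vertex, less than $\pi$ along each prismatic $3$--circuit, and less than $2\pi$ along each prismatic $4$--circuit. Then $P$ is realized with these angles by a compact hyperbolic polytope, unique up to isometry.

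\subsection{Vinberg's equations}\label{subs:vinberg}

Let $V=\R^4$. The reflection in $F_i$ is written $I-\alpha_i\otimes b_i$ with $\alpha_i\in V^*$ and $b_i\in V$. The \emph{Cartan matrix} has entries $a_{ij}=\alpha_i(b_j)$. \emph{Vinberg's equations} are
\begin{equation}\label{eqn:vinberg}
\begin{aligned}
a_{ii}&=2 &&\text{for all } i,\\
a_{ij}=a_{ji}&=0 &&\text{if } i\sim j \text{ and } n_{ij}=2,\\
a_{ij}a_{ji}&=4\cos^2(\pi/n_{ij}) &&\text{if } i\sim j \text{ and } n_{ij}\ge3.
\end{aligned}
\end{equation}
We write them as $\Phi=0$ for a polynomial map $\Phi\colon (V^*)^f\times V^f\to\R^{f+e+e_2}$. They are supplemented by the inequalities
\begin{equation}\label{eqn:ineq}
\begin{aligned}
a_{ij}&<0 &&\text{if $i\ne j$ and $ij$ is not an edge of order $2$},\\
a_{ij}a_{ji}&>4 &&\text{if $i\ne j$ and $i\not\sim j$}.
\end{aligned}
\end{equation}
Let $\widetilde{\De}(\hP)$ be the set of solutions of \eqref{eqn:vinberg} and \eqref{eqn:ineq} for which the $\alpha_i$ span $V^*$ and are simultaneously positive on some vector. It is open in $\Phi^{-1}(0)$. The group $\widetilde G=\R_+^f\times\SL$ acts on it by
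\[ (\alpha_i,b_i)\longmapsto(d_i\alpha_ig^{-1},\,d_i^{-1}gb_i). \]
We refer to the action of $\R_+^f$ as \emph{rescaling}.

The following statements rest on \cite{Vinberg}. In this form they are in \cite[Propositions 2.5, 2.7 and 3.1, Corollary 3.7, Lemma 4.4]{CL}.

\begin{proposition}\label{prop:known}
Suppose that $\hP$ satisfies \eqref{eqn:star}.
\begin{enumerate}
\item $\De(\hP)$ is homeomorphic to $\widetilde{\De}(\hP)/\widetilde G$. The Cartan matrix identifies it with the set of matrices of rank $4$ that satisfy \eqref{eqn:vinberg} and \eqref{eqn:ineq} and have no component of zero type, modulo conjugation by positive diagonal matrices.
\item At each point of $\widetilde{\De}(\hP)$ the Cartan matrix is indecomposable. The inequalities $\alpha_i\ge0$ define the cone over a convex polytope with the face structure of $P$, the face $F_i$ lying in $\ker\alpha_i$.
\item Three faces whose reflections generate a finite group meet at a vertex of $P$.
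\item $\widetilde G$ acts freely and properly on the open subset of $\widetilde{\De}(\hP)$ where $D\Phi$ is surjective.
\end{enumerate}
\end{proposition}

Here a component of zero type is an indecomposable diagonal block whose smallest real eigenvalue is $0$.

In fact $\widetilde G$ acts freely on all of $\widetilde{\De}(\hP)$. An element that fixes a point has all $d_i$ equal to some $d$, by indecomposability. Then $g=dI$, since the $b_i$ span $V$, and so $d=1$.

\subsection{Sign changes around a face}\label{subs:signs}

\begin{lemma}\label{lem:four}
Fix a point of $\widetilde{\De}(\hP)$ and a node $i$. Let $(c_j)_{j\sim i}$ be real numbers, not all zero, such that
\[ \sum_{j\sim i}c_j\alpha_j\in\R\alpha_i \qquad\text{or}\qquad \sum_{j\sim i}c_jb_j\in\R b_i. \]
Then the cyclic sequence $(c_j)$ has at least four sign changes.
\end{lemma}

\begin{proof}
Consider the first case. The restrictions of the $\alpha_j$ to $\ker\alpha_i$ define the sides of the convex polygon $F_i$. After multiplication by positive numbers, they are therefore the vertices $q_j$, in cyclic order, of a convex polygon in an affine plane of $(\ker\alpha_i)^*$ that misses the origin. We obtain a relation $\sum c_j'q_j=0$ in which $c'_j$ has the sign of $c_j$.

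Both signs occur, because the plane misses the origin. If there were only two sign changes, some line in the plane would strictly separate the $q_j$ with $c_j>0$ from those with $c_j<0$. A linear form defining that line would not vanish on $\sum c_j'q_j$, a contradiction.

For the second case, note that the set of matrices in Proposition \ref{prop:known}(1) is invariant under transposition. The transposed Cartan matrix is realized by the vectors $\alpha_i$ and the linear forms $b_i$ on $V^*$. This realization is unique up to a linear isomorphism, since the rank is $4$. By Proposition \ref{prop:known}(2), the inequalities $b_i\ge0$ define the cone over a polytope with the face structure of $P$. Now apply the first case to this polytope.
\end{proof}

\section{The Zariski tangent spaces of the deformation space}\label{s:tangent}

Section \ref{subs:stress} describes the cokernel of $D\Phi$, and Section \ref{subs:main} states the main theorem. The sign count is carried out in Section \ref{subs:lemma}. Sections \ref{subs:proof} and \ref{subs:proofs} complete the proofs.

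\subsection{The Zariski tangent space to Vinberg's equations}\label{subs:stress}

Let $p\in\De(\hP)$ be represented by $(\alpha_i,b_i)\in\widetilde{\De}(\hP)$. The \emph{Zariski tangent space} $T_p$ is the quotient of $\ker D\Phi$ by the tangent space of the $\widetilde G$--orbit. The \emph{defect} $\df(p)$ is the dimension of the cokernel of $D\Phi$. The orbit has dimension $f+15$ and $e=3f-6$, so
\begin{equation}\label{eqn:dim}
\dim T_p=8f-(f+e+e_2)+\df(p)-(f+15)=e_+(\hP)-3+\df(p).
\end{equation}
By the implicit function theorem and Proposition \ref{prop:known}(4), the points of defect zero form an open subset of $\De(\hP)$ that is a smooth manifold of dimension $e_+(\hP)-3$.

We borrow a term from the rigidity theory of frameworks.

\begin{definition}
A \emph{stress} at $(\alpha_i,b_i)$ is a real $f\times f$ matrix $\omega$ such that
\begin{enumerate}
\item[(S1)] $\omega_{ij}=0$ if $i\ne j$ and $i\not\sim j$;
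\item[(S2)] $a_{ij}\omega_{ij}=a_{ji}\omega_{ji}$ if $i\sim j$ and $n_{ij}\ge3$;
\item[(S3)] $\sum_j\omega_{ij}b_j=0$ and $\sum_j\omega_{ji}\alpha_j=0$ for every $i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stress}
The space of stresses has dimension $\df(p)$.
\end{lemma}

\begin{proof}
A linear combination of the differentials of the components of $\Phi$ has the form $\sum\omega_{ij}\,da_{ij}$. An edge of order $2$ contributes two independent coefficients. An edge of higher order contributes $\omega_{ij}=\lambda a_{ji}$ and $\omega_{ji}=\lambda a_{ij}$ for one number $\lambda$. So the coefficient vectors correspond bijectively to the matrices satisfying (S1) and (S2). On a tangent vector $(\dot\alpha_i,\dot b_i)$ the combination takes the value
\[ \sum_i\dot\alpha_i\Bigl(\sum_j\omega_{ij}b_j\Bigr)+\sum_i\Bigl(\sum_j\omega_{ji}\alpha_j\Bigr)(\dot b_i). \]
This vanishes identically if and only if (S3) holds.
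\end{proof}

\subsection{The main theorem}\label{subs:main}

\begin{theorem}\label{thm:main}
Let $\hP$ be a compact Coxeter $3$--orbifold satisfying \eqref{eqn:star}.
\begin{enumerate}
\item At every point $p\in\De(\hP)$,
\[ e_+(\hP)-3\ \le\ \dim T_p\ \le\ e_+(\hP)-3+\max\{0,\,r(\hP)-7\}. \]
\item If $\hP$ is hyperbolic and $\G_2$ contains no saddle graph, then $\dim T_t=e_+(\hP)-3$.
\end{enumerate}
\end{theorem}

\subsection{The main lemma}\label{subs:lemma}

Let $\omega$ be a stress. Call an edge $ij$ \emph{skew} if $\omega_{ij}\omega_{ji}<0$. By (S2) and \eqref{eqn:ineq}, a skew edge has order $2$. Call a vertex of $P$ \emph{skew} if its three edges are skew. Such a vertex is right-angled.

\begin{lemma}\label{lem:main}
A nonzero stress has at least eight skew vertices whose faces belong to the core.
\end{lemma}

\begin{proof}
A diagonal stress is zero by (S3). So some edge $ij$ has $(\omega_{ij},\omega_{ji})\ne(0,0)$. Let $H\subset\G$ be a connected component of the graph formed by all such edges. For each edge $ij$ of $H$ define two signs $\epsilon_{ij}$ and $\epsilon_{ji}$ by the rule
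\[ \epsilon_{ij}=\begin{cases}\operatorname{sign}\omega_{ij}&\text{if }\omega_{ij}\ne0,\\ \operatorname{sign}\omega_{ji}&\text{if }\omega_{ij}=0.\end{cases} \]
Then $\epsilon_{ij}\ne\epsilon_{ji}$ exactly when $ij$ is skew.

\smallskip
\emph{The count at a node.} Let $i$ be a node of $H$, and let $j$ run cyclically through its neighbors in $H$. We claim that each of the sequences $(\epsilon_{ij})_j$ and $(\epsilon_{ji})_j$ has at least four sign changes.

If $(\omega_{ij})_j$ is nonzero, it has at least four sign changes by (S3) and Lemma \ref{lem:four}. Replacing its zeros by signs cannot lower this number. If $(\omega_{ij})_j$ is zero, then $(\epsilon_{ij})_j$ is the sign sequence of $(\omega_{ji})_j$, and Lemma \ref{lem:four} applies to that sequence. The argument for $(\epsilon_{ji})_j$ is symmetric. This proves the claim. In particular every node of $H$ has degree at least $4$, so $H$ lies in the core.

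A \emph{corner} of $H$ is a pair of cyclically consecutive edges $ij$, $ik$ at a node $i$. Its \emph{weight} is the number of true statements among
\[ \epsilon_{ij}\ne\epsilon_{ik}\qquad\text{and}\qquad\epsilon_{ji}\ne\epsilon_{ki}. \]
By the claim, the corners at each node have total weight at least $8$.

\smallskip
\emph{The count in a region.} The graph $H$ cuts the sphere into disks, which we call regions. Let $R$ be a region whose boundary walk has length $\ell_R$. Then $\ell_R\ge3$, because $H$ is simple and has no node of degree less than $4$. Let $w(R)$ be the total weight of the $\ell_R$ corners of $R$. If $\ell_R\ge4$, then
\[ w(R)\le2\ell_R\le4\ell_R-8. \]

Suppose that $R$ is a triangle with nodes $i,j,k$. The six comparisons made at its corners are exactly those between consecutive terms of the cyclic sequence
\[ \epsilon_{ij},\ \ \epsilon_{ik},\ \ \epsilon_{jk},\ \ \epsilon_{ji},\ \ \epsilon_{ki},\ \ \epsilon_{kj}. \]
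Hence $w(R)$ is even. So $w(R)\le4=4\ell_R-8$ unless the sequence alternates, in which case $w(R)=6$. In an alternating sequence, terms three places apart are opposite. All three edges of $R$ are then skew. They have order $2$, so $F_i$, $F_j$ and $F_k$ meet at a skew vertex by Proposition \ref{prop:known}(3).

\smallskip
\emph{Comparison.} Let $H$ have $v_H$ nodes, $e_H$ edges and $f_H$ regions, and let $\sigma$ be the number of triangular regions of weight $6$. Since $H$ is not a triangle, these regions give $\sigma$ distinct skew vertices. Summing the weights in two ways, we obtain
\[ 8v_H\le\sum_Rw(R)\le\sum_R(4\ell_R-8)+2\sigma=8e_H-8f_H+2\sigma. \]
Euler's formula $v_H-e_H+f_H=2$ now gives $\sigma\ge8$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subs:proof}

(1) Put $r=r(\hP)$ and $k=\df(p)$. By \eqref{eqn:dim}, it suffices to show that $k\ge1$ implies $k\le r-7$.

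Choose $\min\{k-1,r\}$ of the $r$ right-angled vertices in the definition of $r(\hP)$. At each of them choose an edge $ij$ and impose the linear condition $\omega_{ij}=0$. By Lemma \ref{lem:stress}, some nonzero stress satisfies all of these conditions. None of the chosen vertices is skew for this stress. Lemma \ref{lem:main} gives $r-\min\{k-1,r\}\ge8$. So the minimum is $k-1$, and $k\le r-7$.

(2) Represent $t$ by the unit normals $b_i$ of the hyperbolic polytope and the forms $\alpha_i=2\langle b_i,\cdot\rangle$. Then $a_{ij}=a_{ji}$, and (S3) reads
\[ \sum_j\omega_{ij}b_j=\sum_j\omega_{ji}b_j=0. \]
Hence the transpose of a stress $\omega$ is a stress. The symmetric stress $\omega+\omega^{T}$ has no skew edge, so it vanishes by Lemma \ref{lem:main}. Thus $\omega$ is antisymmetric. By (S2), it vanishes on all edges of order at least $3$.

Suppose that $\omega\ne0$, and orient an edge from $i$ to $j$ when $\omega_{ij}>0$. By Lemma \ref{lem:four}, the oriented edges form a saddle graph in $\G_2$, contrary to the hypothesis. So $\df(t)=0$. \hfill$\Box$

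\subsection{Proofs of Theorems \ref{thm:global} and \ref{thm:local} and Corollary \ref{cor:typical}}\label{subs:proofs}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:local}]
By Theorem \ref{thm:main} and \eqref{eqn:dim}, the defect vanishes everywhere in the first case, and at $t$ in the second. As noted in Section \ref{subs:stress}, the points of defect zero form an open subset that is a smooth manifold of dimension $e_+(\hP)-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typical}]
The proof of \cite[Theorem 1.3]{CL}, in Section 5.1 of that paper, shows that the proportion of these orbifolds having an edge of order at least $7$ at every vertex tends to $1$. Such an orbifold has no right-angled vertex, so Theorem \ref{thm:global} applies.
\end{proof}

Finally we compare the hypotheses. If $\hP$ is not weakly orderable, then $\G_2$ contains a connected graph $H$ with all degrees at least $4$. Then
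\[ \sum_R(4-\ell_R)=4f_H-2e_H\ge4(v_H-e_H+f_H)=8. \]
So $H$ has at least eight triangular regions, and $r(\hP)\ge8$ by Proposition \ref{prop:known}(3).

\section{Examples}\label{s:examples}

Section \ref{subs:lobell} shows that Theorem \ref{thm:local} goes beyond weak orderability. Section \ref{subs:eight} proves Theorem \ref{thm:sharp}.

\subsection{Orbifolds without saddle graphs that are not weakly orderable}\label{subs:lobell}

Let $n\ge5$ be odd, and let $P$ be the L\"obell polytope with two $n$--gons $N,S$ and $2n$ pentagons $U_k,W_k$, where $k\in\mathbb Z/n$. The neighbors of $U_k$ and of $W_k$, in cyclic order, are
\[ N,\,U_{k+1},\,W_k,\,W_{k-1},\,U_{k-1}\qquad\text{and}\qquad S,\,W_{k-1},\,U_k,\,U_{k+1},\,W_{k+1}. \]
Give the $n$ edges $U_k\cap W_k$ arbitrary orders at least $3$, and give all other edges order $2$. There are no prismatic $3$-- or $4$--circuits, and each vertex has at least two edges of order $2$. By Andreev's theorem the resulting orbifold $\hP$ is hyperbolic. It is not weakly orderable, since every face has at least four edges of order $2$.

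Suppose that a saddle graph contains some $U_k$. This node has degree $4$ in $\G_2$, so the saddle graph contains all four of its edges, and their directions alternate. Hence the edges joining $U_k$ to $U_{k-1}$ and $U_{k+1}$ are both incoming or both outgoing. The same then holds for every $k$. So sources and sinks alternate along the cycle $U_1,\dots,U_n$, which is impossible for odd $n$.

The same argument excludes the nodes $W_k$, and $N$ is not adjacent to $S$. So there is no saddle graph. By Theorem \ref{thm:local}, the hyperbolic point has a neighborhood that is a cell of dimension $n-3$.

\subsection{An example with eight right-angled vertices}\label{subs:eight}

Let $\G$ have four triples of nodes, arranged in the order
\[ (C_1,C_2,C_3),\quad(A_1,A_2,A_3),\quad(B_1,B_2,B_3),\quad(D_1,D_2,D_3). \]
Two nodes are adjacent if they lie in the same or in consecutive triples and have different indices. Thus $\G$ is the graph of a stack of three octahedra. Give the edges $A_iA_j$ order $m$, the edges $B_iB_j$ order $m'$, and all other edges order $2$. This defines $\hP_{m,m'}$; compare the example in \cite[Section 5.2]{CL}.

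We check Andreev's conditions. Each vertex has at least two edges of order $2$. The only prismatic $3$--circuits are $A_1A_2A_3$ and $B_1B_2B_3$, and $m,m'\ge4$. These two triangles are disjoint, so a prismatic $4$--circuit has no chord. It therefore lies in one octahedron, where it contains an edge of each of the two triples, and hence an edge of order $m$ or $m'$.

So $\hP_{m,m'}$ is hyperbolic, and $e_+=6$. Its right-angled vertices are $C_1C_2C_3$, the three vertices $C_iC_jA_k$, and the four corresponding vertices on the side of $D$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put
\[ s=2\cos\frac{\pi}{m},\qquad s'=2\cos\frac{\pi}{m'},\qquad\theta=2-\frac2s,\qquad\rho=\frac1\theta\Bigl(1+\frac2{s'}\Bigr). \]
Then $1<s,s'<2$, so $0<\theta<1$ and $\rho>1$. Let $J$ be the $3\times3$ matrix with all entries $1$, and let $M_s=(2+s)I-sJ$. Then
\begin{equation}\label{eqn:inverse}
M_s^{-1}=\frac1{2+s}\Bigl(I-\frac1\theta J\Bigr).
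\end{equation}
We work near $t$, where the open conditions defining $\widetilde{\De}$ hold automatically. So we only have to solve Vinberg's equations.

\smallskip
\emph{Step 1: the outer triples.} After rescaling, the Cartan matrix $M$ of $A_1,A_2,A_3$ is circulant, with $M_{i,i+1}=-se^{\eta}$ and $M_{i+1,i}=-se^{-\eta}$ for some $\eta\in\R$. It is invertible. Hence $V$ is the direct sum of the span of the $b_{A_i}$ and the line $\bigcap_i\ker\alpha_{A_i}$. Let $v$ span this line, and let $v^*$ be the form that vanishes on the $b_{A_i}$ and has $v^*(v)=1$.

Rescale the $C_i$ so that $\alpha_{A_i}(b_{C_j})=\alpha_{C_j}(b_{A_i})=-z_j\delta_{ij}$ with $z_j>0$. Then $b_{C_j}$ and $\alpha_{C_j}$ are determined by $z_j$ and the two numbers $\beta_j=v^*(b_{C_j})$ and $\beta^*_j=\alpha_{C_j}(v)$. The remaining equations $\alpha_{C_i}(b_{C_j})=2\delta_{ij}$ become
\begin{equation}\label{eqn:cap}
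\beta_i^*\beta_j=2\delta_{ij}-z_iz_j(M^{-1})_{ij}.
\end{equation}
On the left side, the product of the entries $12,23,31$ equals the product of the entries $21,32,13$. Since $M^{-1}$ is circulant, this forces $(M^{-1})_{12}=(M^{-1})_{21}$, that is,
\[ 2se^{\eta}+s^2e^{-2\eta}=2se^{-\eta}+s^2e^{2\eta}. \]
Equivalently, $\sinh\eta\,(1-s\cosh\eta)=0$. As $s>1$, we get $\eta=0$ and $M=M_s$.

By \eqref{eqn:inverse}, the right side of \eqref{eqn:cap} now has rank one if and only if $z_i^2=2(2+s)$ for all $i$. In that case it equals $(2/\theta)J$. So the $\beta_j$ are all equal, they determine the $\beta^*_i$, and their common value is a free parameter.

The same argument applies to the triples $B$ and $D$. Thus the two outer triples force the Cartan matrices of $A$ and $B$ to be $M_s$ and $M_{s'}$ after rescaling. They impose no other condition on the six middle faces, and each contributes one real parameter.

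\smallskip
\emph{Step 2: the middle faces.} The Cartan matrix of the six middle faces is
\begin{equation}\label{eqn:middle}
\begin{pmatrix}M_s&-X\\-X'&M_{s'}\end{pmatrix},
\end{equation}
where $X$ and $X'$ are positive diagonal matrices. Write their entries as
\[ X_{ii}=\sqrt{(2+s)\theta s'p_i}\;e^{\lambda_i},\qquad X'_{ii}=\sqrt{(2+s)\theta s'p_i}\;e^{-\lambda_i}. \]
The remaining rescalings add a common constant to the $\lambda_i$, so we normalize $\sum\lambda_i=0$. We use the coordinates $p_1,p_2,p_3$ and
\[ \tau_1=\lambda_3-\lambda_2,\quad\tau_2=\lambda_1-\lambda_3,\quad\tau_3=\lambda_2-\lambda_1,\qquad\tau_1+\tau_2+\tau_3=0. \]
By \eqref{eqn:inverse}, the Schur complement $M_{s'}-X'M_s^{-1}X$ equals $s'K$, where
\[ K_{ij}=\sqrt{p_ip_j}\,e^{\lambda_j-\lambda_i}-1+\theta(\rho-p_i)\delta_{ij}. \]
The rank of \eqref{eqn:middle} is $3+\operatorname{rank}K$.

At $t$ the Cartan matrix is symmetric. It is also invariant under permutations of the indices $1,2,3$, by the uniqueness in Andreev's theorem. So $\tau=0$ and the $p_i$ are equal. Since $\operatorname{rank}K\le1$, their value is $\rho$, and $K=(\rho-1)J\ne0$.

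Let $Y$ be the germ at this point of the set of $(p,\tau)$ for which $K$ has rank one. For a point of $Y$, the matrix \eqref{eqn:middle} has rank $4$, so it determines the six middle pairs $(\alpha,b)$ up to a linear isomorphism. The vector $v$ of Step 1 can be normalized by $\alpha_{B_1}(v)=1$, and likewise on the other side. It follows from Step 1 that the germ of $\De(\hP_{m,m'})$ at $t$ is homeomorphic to $\R^2\times Y$.

\smallskip
\emph{Step 3: the equation of $Y$.} A $3\times3$ matrix with positive entries has rank one if and only if its three principal $2\times2$ minors vanish and $K_{12}K_{23}K_{31}=K_{21}K_{32}K_{13}$. For $\{i,j,k\}=\{1,2,3\}$, the principal minors give
\begin{equation}\label{eqn:minors}
\bigl(p_i-1+\theta(\rho-p_i)\bigr)\bigl(p_j-1+\theta(\rho-p_j)\bigr)=p_ip_j-2\sqrt{p_ip_j}\cosh\tau_k+1.
\end{equation}
Expanding the two triple products, we find that their difference is $2\sum_k(1+p_k)\sqrt{p_ip_j}\sinh\tau_k$. So the last condition is
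\begin{equation}\label{eqn:cyclic}
h:=\sum_{k=1}^3g(p_k)\sinh\tau_k=0,\qquad\text{where } g(p)=p^{1/2}+p^{-1/2}.
\end{equation}

Put $u_i=p_i-\rho$. Equation \eqref{eqn:minors} reads
\[ \theta(\rho-1)(u_i+u_j)=\rho\,\tau_k^2+O\bigl(|u|^2+|u||\tau|^2+|\tau|^4\bigr). \]
These three equations have independent differentials in $u$. They therefore determine $u$ as an analytic function of $\tau$. Since $\tau_i^2+\tau_j^2-\tau_k^2=-2\tau_i\tau_j$, this function satisfies
\[ u_k=-\frac{\rho}{\theta(\rho-1)}\,\tau_i\tau_j+O(|\tau|^4). \]
Thus $Y$ is the zero set of $h$, regarded as a function on the $\tau$--plane. We have $\sum\tau_k=0$, $\sum\tau_k^3=3\tau_1\tau_2\tau_3$ and $g'(\rho)=(\rho-1)/(2\rho^{3/2})$. Hence
\begin{align*}
h&=\Bigl(\frac{g(\rho)}2-\frac{3\rho\,g'(\rho)}{\theta(\rho-1)}\Bigr)\tau_1\tau_2\tau_3+O(|\tau|^5)\\
&=\frac{\theta\rho+\theta-3}{2\theta\sqrt\rho}\,\tau_1\tau_2\tau_3+O(|\tau|^5)\\
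&=\frac1{\theta\sqrt\rho}\Bigl(\frac1{s'}-\frac1s\Bigr)\tau_1\tau_2\tau_3+O(|\tau|^5).
\end{align*}

\smallskip
\emph{Step 4: the case $m\ne m'$.} If $\tau_k=0$, then $\tau_i=-\tau_j$, and the system \eqref{eqn:minors} is invariant under the exchange of $p_i$ and $p_j$. Its solution is unique, so $p_i=p_j$, and $h=0$ by \eqref{eqn:cyclic}. Thus the analytic function $h$ is divisible by $\tau_1\tau_2\tau_3$. By Step 3, the quotient does not vanish at the origin.

So $Y$ is the germ of the three lines $\tau_1\tau_2\tau_3=0$. The third local homology group of $\R^2\times Y$ at the origin has rank $5$, so this space is not a manifold. This proves (1).

\smallskip
\emph{Step 5: the case $m=m'$.} Exchanging the two blocks of columns in \eqref{eqn:middle} gives the symmetric matrix
\[ \begin{pmatrix}-X&M_s\\M_s&-X'\end{pmatrix}. \]
At $t$ it has rank $4$, so it has an invertible principal $4\times4$ block. The Schur complement of this block is a symmetric $2\times2$ matrix. Its three entries generate the same ideal of analytic germs as the $5\times5$ minors of \eqref{eqn:middle}. The $2\times2$ minors of $K$ also generate this ideal.

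By Step 3, the ideal contains three functions with independent differentials. Its three generators therefore have independent differentials as well. So $Y$ is a smooth surface in the five-dimensional space of $(p,\tau)$, and $\R^2\times Y$ is the germ of a $4$--cell. This proves (2).
\end{proof}

For $m=m'$ we have $\dim T_t\ge4=e_+-3+(r-7)$. So the upper bound in Theorem \ref{thm:main}(1) is attained for $r=8$.

\begin{thebibliography}{99}

\bibitem{Alexandrov} A D Alexandrov, \emph{Convex polyhedra}, Springer Monographs in Mathematics, Springer, Berlin (2005).

\bibitem{Andreev} E M Andreev, \emph{On convex polyhedra in Loba\v cevski\u\i\ spaces}, Math. USSR Sb. 10 (1970) 413--440.

\bibitem{Cauchy} A L Cauchy, \emph{Sur les polygones et les poly\`edres, second m\'emoire}, J. \'Ecole Polytechnique 9 (1813) 87--98.

\bibitem{Choi} S Choi, \emph{The deformation spaces of projective structures on $3$--dimensional Coxeter orbifolds}, Geom. Dedicata 119 (2006) 69--90.

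\bibitem{CHL} S Choi, C D Hodgson, G-S Lee, \emph{Projective deformations of hyperbolic Coxeter $3$--orbifolds}, Geom. Dedicata 159 (2012) 125--167.

\bibitem{CL} S Choi, G-S Lee, \emph{Projective deformations of weakly orderable hyperbolic Coxeter orbifolds}, Geom. Topol. 19 (2015) 1777--1828; arXiv:1207.3527.

\bibitem{CLM} S Choi, G-S Lee, L Marquis, \emph{Deformation spaces of Coxeter truncation polytopes}, J. Lond. Math. Soc. 106 (2022); arXiv:2108.11689.

\bibitem{CP} S Choi, S Park, \emph{The smoothness of the real projective deformation spaces of orderable Coxeter $3$--polytopes}, arXiv:2502.03770.

\bibitem{CLT} D Cooper, D Long, M Thistlethwaite, \emph{Computing varieties of representations of hyperbolic $3$--manifolds into $\mathrm{SL}(4,\R)$}, Experiment. Math. 15 (2006) 291--305.

\bibitem{Greene} R Greene, \emph{The deformation theory of discrete reflection groups and projective structures}, PhD thesis, Ohio State University (2013).

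\bibitem{Ko} S Ko, \emph{A global rigidity criterion for Coxeter $3$--polytopes}, arXiv:2611.16135.

\bibitem{Marquis} L Marquis, \emph{Espace des modules de certains poly\`edres projectifs miroirs}, Geom. Dedicata 147 (2010) 47--86.

\bibitem{RHD} R K W Roeder, J H Hubbard, W D Dunbar, \emph{Andreev's theorem on hyperbolic polyhedra}, Ann. Inst. Fourier 57 (2007) 825--882.

\bibitem{Schramm} O Schramm, \emph{How to cage an egg}, Invent. Math. 107 (1992) 543--560.

\bibitem{Seo} Y Seo, \emph{Projective deformation spaces of Coxeter cubes}, arXiv:2612.00069.

\bibitem{Vinberg} \`E B Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971) 1083--1119.

\end{thebibliography}

\end{document}
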